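\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\av}[1]{\langle #1\rangle_N}

\numberwithin{equation}{section}

\begin{document}
\title{Bergman spaces of balanced domains in $\mathbb{C}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bergman space of a pseudoconvex balanced domain in $\mathbb{C}^3$ is either trivial or infinite dimensional. The same holds for the Hartogs domain over $\mathbb{C}^2$ defined by any plurisubharmonic function of logarithmic growth.
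\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a plurisubharmonic (psh) function $\varphi$ on a domain $\Omega\subset\C^n$, write
$$
H(\Omega,\varphi)=\Big\{f\in\OO(\Omega):\int_\Omega|f|^2e^{-\varphi}\,dV<\infty\Big\}.
$$
Then $H(\Omega):=H(\Omega,0)$ is the Bergman space of $\Omega$. We abbreviate $H(\C^n,\varphi)$ to $H(\varphi)$. A psh function $\varphi$ on $\C^n$ defines the pseudoconvex Hartogs domain
$$
\Omega_\varphi=\{(z,w)\in\C^n\times\C:|w|<e^{-\varphi(z)}\},
$$
and expansion in powers of $w$ gives an orthogonal decomposition
\begin{equation}\label{eq:hartogs}
H(\Omega_\varphi)=\bigoplus_{k\ge1}w^{k-1}H(2k\varphi).
\end{equation}
A domain $\Omega$ is \emph{balanced} if $\lambda\Omega\subset\Omega$ for all $|\lambda|\le1$.

In 1984, Wiegerinck \cite{Wie} showed that the Bergman space of a planar domain is trivial or infinite dimensional, and that this fails for certain non-pseudoconvex domains in $\C^2$. Whether the alternative holds for pseudoconvex domains became known as Wiegerinck's problem. Yuan \cite{Yuan} has recently found pseudoconvex counterexamples in every dimension $n\ge2$. What remains is to decide the problem for the natural classes of domains. In dimension two there is the following result.

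\begin{theorem}[Jucha \cite{Ju}, Pflug--Zwonek \cite{PZ}]\label{th:two}
Let $\Omega\subset\C^2$ be a pseudoconvex balanced domain, or let $\Omega=\Omega_\varphi$ with $\varphi$ subharmonic on $\C$. Then $H(\Omega)$ is trivial or infinite dimensional.
\end{theorem}

The balanced case has been extended to $p$-Bergman spaces with $1\le p<4$, again in $\C^2$ \cite{pB}. In higher dimensions, sufficient conditions for infinite dimensionality are given in \cite{Ju,GHH,Bou}. We know of no result that covers all balanced domains in any dimension above two.

Balanced domains have a special place in the problem. The Azukawa indicatrix $I_\Omega(a)$ of a domain $\Omega$ at a point $a$ is a pseudoconvex balanced domain, and B\l ocki and Zwonek proved:

\begin{theorem}[{\cite[Corollary 5]{BZ}}]\label{th:BZ}
If $\Omega\subset\C^n$ is pseudoconvex and $a\in\Omega$, then $\dim H(I_\Omega(a))\le\dim H(\Omega)$.
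\end{theorem}

Here we solve Wiegerinck's problem for balanced domains in dimension three. No regularity is assumed, and the circle action may have weights.

\begin{theorem}\label{th:balanced}
Let $m_1,m_2,m_3$ be positive integers. Let $\Omega\subset\C^3$ be a pseudoconvex domain such that $(\lambda^{m_1}z_1,\lambda^{m_2}z_2,\lambda^{m_3}z_3)\in\Omega$ whenever $z\in\Omega$ and $|\lambda|\le1$. Then $H(\Omega)$ is trivial or infinite dimensional. In particular, this holds for every pseudoconvex balanced domain in $\C^3$.
\end{theorem}

\begin{theorem}\label{th:hartogs}
Let $\varphi$ be psh on $\C^2$ with $\varphi(z)\le c\log^+|z|+c$ for some constant $c$. Then $H(\Omega_\varphi)$ is trivial or infinite dimensional.
\end{theorem}

The following consequence was known in $\C^2$ \cite[Corollary 6]{BZ}.

\begin{corollary}\label{cor:azukawa}
Let $\Omega\subset\C^3$ be a pseudoconvex domain. If $H(I_\Omega(a))\ne\{0\}$ for some $a\in\Omega$, for instance if $I_\Omega(a)$ has finite volume, then $H(\Omega)$ is infinite dimensional.
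\end{corollary}

All three statements come from one theorem on compact surfaces.

\begin{theorem}\label{th:main}
Let $X$ be a smooth rational projective surface. Let $L$ be a holomorphic line bundle on $X$ with a singular Hermitian metric $e^{-2\varphi}$ whose local weights $\varphi\not\equiv-\infty$ are psh. For $k\ge1$, let $h_k$ be the dimension of the space of holomorphic $2$-forms $s$ with values in $L^k$ such that $\int_X|s|^2e^{-2k\varphi}<\infty$. If $h_{k_0}>0$ for some $k_0\ge1$, then $h_k>0$ for infinitely many $k$.
\end{theorem}

\begin{remark}
One cannot conclude that $h_k>0$ for all large $k$. If $p$ is a polynomial of degree four with simple zeros and $\varphi=\frac12\log|p(z_1)p(z_2)|$, then $H(2k\varphi)\neq\{0\}$ exactly when $k$ is odd. Our proof uses the Riemann--Roch theorem for surfaces, and it does not settle the case of balanced domains in $\C^n$ for $n\ge4$.
\end{remark}

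The first step of the proof, decomposing the weight, follows the work of Wu and Forn\ae ss \cite{WF} on weighted approximation in $\C$. They split the Riesz measure of a weight into point masses and a diffuse part. A diffuse piece can be exchanged for a more convenient distribution of the same mass without losing holomorphic functions, while a purely atomic weight is rigid and is treated separately. We use Siu's decomposition in place of the Riesz decomposition, and we exchange the diffuse part for curves with very small coefficients. On a surface these curves meet, and sections are lost at the points where they do. The new work is to bound this loss, on average over $k$, so precisely that it can cancel the gain only in two rigid cases. Those cases are handled by Dirichlet's approximation theorem.

Several tools have earlier sources. Counting sections by Riemann--Roch and local colengths is classical for cyclic covers \cite{Es}. The function $\{x\}(1-\{x\})$ that governs our estimates also appears in formulas for their Hodge classes \cite{Fe}. The use of H\"older's inequality in Section 3 follows \cite{DPS}, and the compatible classes on all blow-ups in Section 4 are those of \cite{BFJ}. As in \cite{WF}, we also need strong openness.

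\begin{theorem}[Strong openness \cite{GZ}]\label{th:open}
Let $f$ be holomorphic and $\varphi$ psh near a point. If $|f|^2e^{-\varphi}$ is integrable near that point, then so is $|f|^2e^{-(1+\epsilon)\varphi}$ for some $\epsilon>0$.
\end{theorem}

Section 2 estimates the colength of the multiplier ideal of a divisor. Section 3 compares a current with divisors and derives a lower bound for averages of $h_k$. Theorem \ref{th:main} is proved in Section 4, and its consequences in Section 5.

\section{Divisors on a surface}

Write $\{x\}=x-\fl x$, and let $\|x\|$ be the distance from $x$ to $\Z$. The function
$$
\beta(x)=\{x\}(1-\{x\})
$$
is even, $1$-periodic and $1$-Lipschitz. It is subadditive: for $x,y\in[0,1)$, the number $\beta(x)+\beta(y)-\beta(x+y)$ equals $2xy$ or $2(1-x)(1-y)$. For $x\ge0$ put
$$
\Phi(x)=x^2-x+\beta(x)=\fl x(\fl x-1)+2\fl x\{x\}.
$$
Note that $\Phi=0$ on $[0,1]$.

We normalize $dd^c$ so that $dd^c\log|f|=\dv f$, and we identify divisors with currents. For a closed positive current $S=dd^c\psi$, the multiplier ideal $\I(S)$ consists of the germs $f$ such that $|f|^2e^{-2\psi}$ is locally integrable. Put $\ell_p(S)=\dim\OO_p/\I(S)_p$. If $S$ is a divisor with coefficients in $[0,1)$, then $\ell_p(S)$ is finite, and it vanishes where the support has normal crossings.

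Let $y_\alpha(u)$ be finitely many distinct convergent power series with $y_\alpha(0)=0$. For each integer $t\ge1$, divide the indices into classes according to $y_\alpha \bmod u^t$. We call these classes \emph{clusters}, and we regard clusters with different $t$ as different. Two indices $\alpha\ne\alpha'$ then lie together in exactly $\ord(y_\alpha-y_{\alpha'})$ clusters. Given numbers $a_\alpha$ and a cluster $B$, put $a(B)=\sum_{\alpha\in B}a_\alpha$.

\begin{lemma}\label{le:smooth}
Let $\theta,a_\alpha\in[0,1)$, $a=\sum a_\alpha$ and
$S=\theta\{u=0\}+\sum_\alpha a_\alpha\{y=y_\alpha(u)\}$. Then
$$
2\ell_0(S)\le\sum_B\Phi(a(B))+2\theta\fl a.
$$
\end{lemma}

\begin{proof}
We use induction on the number of clusters with more than one element. If there is none, $S$ has normal crossings and $\ell_0(S)=0$.

Otherwise let $\sigma$ be the blow-up of the origin, with exceptional curve $E$. Put $e=\fl{a+\theta}$ and $\theta'=\{a+\theta\}$, and write $\sigma^*S=eE+S'$. By change of variables,
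$\I(S)=\sigma_*(\OO((1-e)E)\otimes\I(S'))$. The ideal $\sigma_*\OO((1-e)E)$ has colength $e(e-1)/2$. Hence
$$
2\ell_0(S)\le e(e-1)+2\sum_{q\in E}\ell_q(S').
$$
In the chart $y=uy'$ we have $E=\{u=0\}$, and the curves become $y'=y_\alpha(u)/u$. The remaining point of $E$ is a normal crossing. The clusters at the points of this chart are the original clusters with $t\ge2$. Their total weights $a_q$ satisfy $\sum_q\fl{a_q}\le\fl a$. By induction,
$$
2\ell_0(S)\le e(e-1)+2\theta'\fl a+\sum_{B:\,t\ge2}\Phi(a(B)).
$$
Finally, $e$ is $\fl a$ or $\fl a+1$, and in both cases $e(e-1)+2\theta'\fl a=\Phi(a)+2\theta\fl a$.
\end{proof}

Now let $C_i$ be finitely many distinct irreducible curves on a smooth projective surface $X$, and let $p\in\bigcup C_i$. Fix coordinates $(x,y)$ at $p$ such that $\{x=0\}$ is tangent to no branch of $\bigcup C_i$. For a suitable integer $r\geq1$, the substitution $x=u^r$ splits these curves into graphs $y=y_\alpha(u)$, their Puiseux roots. We write $\alpha\in C_i$ if $y_\alpha$ is a root of $C_i$. A coefficient attached to $C_i$ is also attached to each of its roots.

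\begin{lemma}\label{le:puiseux}
If $\Delta=\sum a_iC_i$ with $a_i\in[0,1)$, then
$2\ell_p(\Delta)\le\frac1r\sum_B\Phi(a(B))$.
\end{lemma}

\begin{proof}
Let $\psi$ be a potential of $\Delta$, and let $\Delta'$ be the pull-back of $\Delta$ to the $(u,y)$-plane. The ideal $\I(\Delta')$ is invariant under multiplication of $u$ by $r$-th roots of unity. So it is a direct sum $\bigoplus_{j=0}^{r-1}u^jJ_j$ of ideals $J_j\subset\C\{x,y\}$. Changing variables, $f\in J_j$ if and only if $|f|^2|x|^{-2(r-1-j)/r}e^{-2\psi}$ is integrable. Thus $J_j\subset\I(\Delta)_p$, and $r\ell_p(\Delta)\le\ell_0(\Delta')$. Apply Lemma \ref{le:smooth} with $\theta=0$.
\end{proof}

For an irreducible curve $C$, let $\widehat C$ be its normalization and $g$ the genus of $\widehat C$. Let $m_\xi$ be the multiplicity of the branch at $\xi\in\widehat C$. Define
$$
\tau(C)=2g-2-\sum_{\xi\in\widehat C}(m_\xi-1),\qquad \tau^-(C)=\max(0,-\tau(C)).
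$$

\begin{lemma}\label{le:tau}
Let $f$ be a rational function on $X$, and let $Z_f$ be the reduced divisor of its zeros and poles. If $C\not\subset Z_f$ and $f|_C$ is not constant, then $\tau^-(C)\le Z_f\cdot C$. In particular, $\tau^-(C)\le2P\cdot C$ for every very ample divisor $P$.
\end{lemma}

\begin{proof}
The form $df/f$ on $\widehat C$ is not zero. It vanishes to order at least $m_\xi-1$ at points not over $Z_f$, and it has at most simple poles at the other points. Its degree is $2g-2$. So $\tau(C)\ge-\sum_{\xi\text{ over }Z_f}m_\xi\ge-Z_f\cdot C$. For the last claim, take for $f$ the quotient of two general sections of $P$.
\end{proof}

For $S=\sum\lambda_iC_i$ with real $\lambda_i\geq0$, define
\begin{equation}\label{eq:gamma}
\gamma_p(S)=\frac1r\sum_B\Big(\sum_{\alpha\in B}\beta(\lambda_\alpha)-\beta(\lambda(B))\Big).
\end{equation}
By subadditivity, the term of each cluster is nonnegative. It vanishes when $B$ has one element.

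\begin{theorem}\label{th:divisor}
Let $S=\sum\lambda_iC_i$, $\Delta=\sum\{\lambda_i\}C_i$ and $\ell(\Delta)=\sum_p\ell_p(\Delta)$. Then
$$
\Delta\cdot(K_X+\Delta)-2\ell(\Delta)\ge\sum_i\Big(\beta(\lambda_i)K_X\cdot C_i+\{\lambda_i\}^2\tau(C_i)\Big)+\sum_p\gamma_p(S).
$$
\end{theorem}

\begin{proof}
Put $a_i=\{\lambda_i\}$. Since $a_\alpha^2=a_\alpha-\beta(\lambda_\alpha)$ and $\beta$ is periodic,
$$
\Phi(a(B))=\sum_{\alpha\ne\alpha'\in B}a_\alpha a_{\alpha'}-\Big(\sum_{\alpha\in B}\beta(\lambda_\alpha)-\beta(\lambda(B))\Big),
$$
where the pairs are ordered. The resultant and discriminant formulas for plane curves (see \cite{Wall}) state that
\begin{align}
\frac1r\sum_{\alpha\in C_i,\ \alpha'\in C_j}\ord(y_\alpha-y_{\alpha'})&=(C_i\cdot C_j)_p\qquad(i\ne j),\label{eq:resultant}\\
\frac1r\sum_{\alpha\ne\alpha'\in C_i}\ord(y_\alpha-y_{\alpha'})&=2\delta_p(C_i)+\sum_{\xi\text{ over }p}(m_\xi-1).\label{eq:disc}
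\end{align}
Here $\delta_p$ is the delta invariant. By the genus formula, the sum of \eqref{eq:disc} over all $p$ is $C_i^2+K_X\cdot C_i-\tau(C_i)$. Lemma \ref{le:puiseux} therefore gives
$$
2\ell(\Delta)\le\Delta^2+\sum_ia_i^2\big(K_X\cdot C_i-\tau(C_i)\big)-\sum_p\gamma_p(S).
$$
This is the assertion, because $a_i-a_i^2=\beta(\lambda_i)$.
\end{proof}

\section{Comparison of currents and divisors}

We average over $k$ with Fej\'er weights. For $N\ge2$ put
$$
\av{c_k}=\sum_{k=1}^N\frac{2(N-k)}{N^2}\,c_k,\qquad\beta_N(x)=\av{\beta(kx)}.
$$
The weights have sum less than $1$, and $\av k\sim N/3$, $\av{k^2}\sim N^2/6$. The function $\beta_N$ is subadditive, and $\beta_N(x)\le N|x|$. From $\beta(x)=\frac16-\sum_{j\ge1}\frac{\cos2\pi jx}{\pi^2j^2}$ we get
\begin{equation}\label{eq:fejer}
\beta_N(x)=\sum_{j\ge1}\frac{1-F_N(jx)}{\pi^2j^2}\le\frac16,\qquad F_N(x)=\Big(\frac{\sin\pi Nx}{N\sin\pi x}\Big)^2\le1.
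\end{equation}
We also have
\begin{equation}\label{eq:lower}
\min(1,Nx)\le18\,\beta_N(x)\qquad(0\le x\le1/2).
\end{equation}
For $Nx\ge1$ this follows from the term $j=1$ of \eqref{eq:fejer}, since $F_N(x)\le(2Nx)^{-2}$. For $Nx\le1$ it follows from the terms $k\le N/2$ of the average, for which $\beta(kx)\ge kx/2$.

Let $n(\nu)\in\{1,2,\dots,\infty\}$ be the order of $\nu$ in $\R/\Z$, and put
$$
b(\nu)=1-1/n(\nu).
$$
With $n=n(\nu)$, formula \eqref{eq:fejer} shows that $\beta_N(\nu)\to\frac16(1-n^{-2})$. The next lemma improves on subadditivity, uniformly in the increment.

\begin{lemma}\label{le:average}
Let $\nu\in\R$ and $\epsilon>0$. If $N$ is large enough, then
$$
\beta_N(\nu'+\rho)\le\beta_N(\nu')+(1-b(\nu)+\epsilon)\,\beta_N(\rho)
$$
for all $\rho\in\R$ and all $\nu'$ with $|\nu'-\nu|\le N^{-2}$.
\end{lemma}

\begin{proof}
For $n=n(\nu)=1$ this is subadditivity, so let $n\ge2$. Take a sequence of $N\to\infty$, with numbers $|\nu_N-\nu|\le N^{-2}$ and $0<|\rho_N|\le1/2$. Put $D_N=\beta_N(\nu_N+\rho_N)-\beta_N(\nu_N)$. It suffices to show that
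$$
\limsup D_N/\beta_N(\rho_N)\le1/n.
$$
We may assume that $N\rho_N\to c\in[-\infty,\infty]$. The points $k\nu$ are equidistributed for the Haar probability measure $\mu$ of the closure of $\Z\nu$ in $\R/\Z$.

Suppose that $c=\pm\infty$. By \eqref{eq:fejer}, $\limsup D_N\le1/(6n^2)$ and $\liminf\beta_N(\rho_N)\ge1/\pi^2$. This is enough, since $\pi^2/6<2\le n$.

Suppose that $0<|c|<\infty$. The Fourier series of $\beta$ gives
$$
\int(\beta(x+y)-\beta(x))\,d\mu(x)=\beta(ny)/n^2\le\beta(y)/n,
$$
and the integral is $0$ if $n=\infty$. By equidistribution,
$$
\lim D_N\le\frac1n\int_0^12(1-t)\beta(ct)\,dt=\frac1n\lim\beta_N(\rho_N),
$$
and the last limit is positive.

Suppose that $c=0$, so that $\beta_N(\rho_N)\sim\av k|\rho_N|$. Fix $\theta>0$. For large $N$ and all $k\le N$, both $k\nu_N$ and $k\nu_N+k\rho_N$ are within $\theta$ of $k\nu$. If $\|k\nu\|>\theta$, then
$$
\beta(k\nu_N+k\rho_N)-\beta(k\nu_N)\le k\rho_N(1-2\{k\nu\})+2\theta k|\rho_N|.
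$$
For the other $k$ the left side is at most $k|\rho_N|$. The function $1-2\{x\}$ is odd on $\{\|x\|>\theta\}$, so its $\mu$-integral there vanishes. Hence
$\limsup D_N/\beta_N(\rho_N)\le2\theta+\mu(\{\|x\|\le\theta\})$. This tends to $1/n$ as $\theta\to0$.
\end{proof}

From now on $X$, $L$ and $\varphi$ are as in Theorem \ref{th:main}, and $T=dd^c\varphi$. Thus
$$
h_k=h^0\big(X,\OO(K_X+kL)\otimes\I(kT)\big).
$$
A \emph{model} is a surface $Y$ obtained from $X$ by finitely many blow-ups. We pull $L$ and $T$ back to $Y$ without changing the notation. This does not change $h_k$. The models form a directed set, to which limits in $Y$ refer. The group $\Pic(Y)$ is a lattice, and a current also stands for its class in $\Pic(Y)\otimes\R$. Curves are irreducible, and $\widetilde C$ denotes a strict transform.

We use the following standard facts; see \cite{De92,De12}.

(I) If $S$ is a closed positive $(1,1)$-current and $c>0$, the set where the Lelong number $\nu(S,p)$ is at least $c$ is analytic. If the generic Lelong number of $S$ along a curve $C$ is zero, then $S\cdot C\ge0$. On each model there is Siu's decomposition
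$$
T=\sum_{C\subset Y}\nu_C\,C+R_Y,
$$
where $\nu_C$ is the generic Lelong number of $T$ along $C$. It satisfies $\nu_{\widetilde C}=\nu_C$. The positive current $R_Y$ has generic Lelong number zero along every curve, so it is nef. If $\sigma:Y'\to Y$ blows up $p$, with exceptional curve $E$, then $R_{Y'}=\sigma^*R_Y-\nu(R_Y,p)E$. In particular $R_Y^2$ decreases with $Y$, and we put
$$
v=\lim_YR_Y^2\ge0.
$$

(II) By Skoda's theorem, $\I(S)_p=\OO_p$ if $\nu(S,p)<1$. It follows that
$\I(kT)=\OO(-\sum\fl{k\nu_C}C)\cdot\mathfrak b_k$, where $\mathfrak b_k$ has finite colength. Suppose that $R_X$ has no positive Lelong numbers and that, at each point, the curves with $\nu_C>0$ through that point have normal crossings. Then Skoda's theorem and H\"older's inequality give $\mathfrak b_k=\OO$.

(III) There is a very ample divisor $P$ on $X$ such that $\OO(mL+P)\otimes\I(mT)$ is globally generated for all $m\ge1$. By the Ohsawa--Takegoshi theorem, the ideal $\I(mT)$ vanishes to order at most $m\nu_C$ along any curve $C$ on any model.

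The next proposition exchanges $T$ for a divisor.

\begin{proposition}\label{pr:exchange}
Let $m>N$, and let $g_1,g_2$ be nonzero sections of $\OO(mL+P)\otimes\I(mT)$. Put
$S=\frac1{2(m-N)}\dv(g_1g_2)$. Then $\I(kS)\subset\I(kT)$ for $1\le k\le N$.
\end{proposition}

\begin{proof}
We work locally. Put $\psi=\frac1{2m}\log|g_1g_2|$. Then $e^{2m(\psi-\varphi)}$ is integrable by the Cauchy--Schwarz inequality. For a holomorphic germ $f$,
$$
|f|^2e^{-2k\varphi}=\Big(|f|^2e^{-2\frac{km}{m-k}\psi}\Big)^{1-k/m}\Big(|f|^2e^{2m(\psi-\varphi)}\Big)^{k/m}.
$$
The divisor $kS$ has potential $\frac{km}{m-N}\psi$, and $\frac{km}{m-k}\le\frac{km}{m-N}$. So H\"older's inequality gives the claim.
\end{proof}

On each model define the class
\begin{equation}\label{eq:W}
W_{N,Y}=\sum_{C\subset Y}\beta_N(\nu_C)\,C+\av kR_Y.
\end{equation}
The series converges because $\beta_N(\nu_C)\le N\nu_C$. Put $b_C=b(\nu_C)$.

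\begin{theorem}\label{th:estimate}
Let $Y$ be a model, $\F$ a finite set of pairwise disjoint smooth curves on $Y$, and $\epsilon>0$. For all large $N$,
\begin{align*}
2\av{h_k}\ \ge\ &K_Y\cdot W_{N,Y}+\sum_{E\in\F}(b_E-\epsilon)\,E\cdot\big(W_{N,Y}-\beta_N(\nu_E)E\big)\\
&+\frac v2\av{k^2}-\sum_{C\subset Y}\min(1,N\nu_C)\,\tau^-(C).
\end{align*}
\end{theorem}

\begin{proof}
We may assume that $Y=X$. Fix $N$ so large that Lemma \ref{le:average} holds for each $\nu_E$, $E\in\F$. We let $m\to\infty$, and $o(1)$ refers to this limit.

Take general sections $g_1,g_2$ in Proposition \ref{pr:exchange}. By (II), (III) and Bertini's theorem, $\dv g_j=\sum\fl{m\nu_C}C+G_j$, where $G_1+G_2$ is reduced and contains no curve of $\F$ and no curve with $m\nu_C\ge1$. Thus
$$
S=\sum_C\lambda_CC+\lambda(G_1+G_2),\qquad\lambda_C=\frac{\fl{m\nu_C}}{m-N},\quad\lambda=\frac1{2(m-N)}.
$$
The class of $S$ tends to $L$. Also $\lambda_C\to\nu_C$, and $\lambda_C\le2\nu_C$ for $m\ge2N$. By dominated convergence, the class of $\lambda(G_1+G_2)$ tends to $R_X$.

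Write $S=\sum\lambda_iC_i$, including the curves of $\F$ among the $C_i$. Since $\beta_N(\lambda)/\lambda\to\av k$, we get
\begin{equation}\label{eq:Wm}
W':=\sum_i\beta_N(\lambda_i)C_i\longrightarrow W_{N,X}.
\end{equation}

For $k\le N$ put $\Delta_k=\sum\{k\lambda_i\}C_i$ and $L_k=kL-\sum\fl{k\lambda_i}C_i$. The classes $\Delta_k$ stay bounded, and $L_k-\Delta_k\to0$. Hence the integer $L_k\cdot P$ is nonnegative for large $m$, and $h^0(-L_k)\le1$. By Proposition \ref{pr:exchange}, $h_k\ge h^0(K_X+L_k)-\ell(\Delta_k)$. Since $\chi(\OO_X)=1$, the Riemann--Roch theorem gives
$$
2h_k\ge L_k\cdot(K_X+L_k)-2\ell(\Delta_k)=\Delta_k\cdot(K_X+\Delta_k)-2\ell(\Delta_k)+o(1).
$$
Apply Theorem \ref{th:divisor} to $kS$ and average over $k$:
\begin{equation}\label{eq:three}
2\av{h_k}\ge K_X\cdot W'-\sum_i\min(1,N\lambda_i)^2\tau^-(C_i)+\sum_p\av{\gamma_p(kS)}+o(1).
\end{equation}

By Lemma \ref{le:tau}, the components of $G_1+G_2$ contribute at most $2N^2\lambda^2P\cdot(G_1+G_2)=o(1)$ to the first sum. By dominated convergence, the other curves contribute at most $\sum\min(1,N\nu_C)\tau^-(C)+o(1)$.

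In the second sum of \eqref{eq:three} all terms are nonnegative. We keep two kinds of points.

First let $p\in E\in\F$. The smooth curve $E$ has one root $\alpha_0$ at $p$. For a cluster $B$ containing $\alpha_0$, put $B'=B\setminus\{\alpha_0\}$ and $\rho=\lambda(B')$. For large $m$ we have $|\lambda_E-\nu_E|\le N^{-2}$. By Lemma \ref{le:average} and subadditivity,
$$
\beta_N(\lambda_E)+\sum_{\alpha\in B'}\beta_N(\lambda_\alpha)-\beta_N(\lambda_E+\rho)\ge(b_E-\epsilon)\sum_{\alpha\in B'}\beta_N(\lambda_\alpha).
$$
Sum over these clusters and over $p\in E$, and use \eqref{eq:resultant}. We obtain
$$
\sum_{p\in E}\av{\gamma_p(kS)}\ge(b_E-\epsilon)\,E\cdot\big(W'-\beta_N(\lambda_E)E\big).
$$

Next choose a model $X'$ on which $\I(mT)$ becomes principal, and let $M$ be the moving part of our linear system on $X'$. It has no base points. By (III), $M-mR_{X'}$ is pseudoeffective. Both $M$ and $R_{X'}$ are nef, so
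$$
M^2\ge mM\cdot R_{X'}\ge m^2R_{X'}^2\ge m^2v.
$$
The general curves $G_1$ and $G_2$ meet transversally at $M^2$ points that lie on no curve of $\F$ and on no other branch of $S$. At each of them, $\gamma_p(kS)=2\beta(k\lambda)-\beta(2k\lambda)=2k^2\lambda^2$ for large $m$. Together these points contribute at least $\frac v2\av{k^2}$.

Insert these estimates in \eqref{eq:three} and use \eqref{eq:Wm}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We begin with the two rigid cases. A \emph{fibration} is a morphism onto $\PP^1$ with connected fibres.

Condition (A): On some model $Y$, the current $R_Y$ has no positive Lelong numbers, and there is a fibration with fibre class $F$ such that $R_Y\equiv rF$ for some $r\ge0$ and all but finitely many curves with $\nu_C>0$ are fibres.

Condition (B): On some model $Y$, the current $R_Y$ is nonzero, has no positive Lelong numbers and satisfies $R_Y^2=0$. Only finitely many curves have $\nu_C>0$, and $\nu_C$ is rational whenever $C\cdot R_Y>0$.

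Every rational surface has a model with a fibration. So (A) holds when $T$ is a finite sum of curves.

Both conditions persist under blowing up. In (A), only finitely many fibres are singular or fail to be transversal to a given divisor. So in both cases we may assume that the last part of (II) applies on $Y$. Then
$$
h_k=h^0(K_Y+L_k),\qquad L_k=kL-\sum_C\fl{k\nu_C}C.
$$
Let $[y]$ denote an integer nearest to $y$. We will use that
\begin{equation}\label{eq:floor}
\fl{x+y}\le\fl x+[y]\quad\text{and}\quad\{x+y\}\ge\{x\}-\|y\|\qquad\text{if }\|y\|<1-\{x\}.
\end{equation}

\begin{lemma}\label{le:A}
Theorem \ref{th:main} holds under Condition (A).
\end{lemma}

\begin{proof}
Write $T=\sum_{C\in\mathcal H}\nu_CC+\sum_i\lambda_iF_i+R_Y$, where $\mathcal H$ is finite and the $F_i$ are smooth fibres. Put $\lambda=r+\sum\lambda_i$. Fix $I$ with $k_0\sum_{i>I}\lambda_i<1/2$, and let $\epsilon>0$ be small. By Dirichlet's theorem, there are infinitely many $j\ge1$ for which $\|j\lambda\|$, all $\|j\nu_C\|$ with $C\in\mathcal H$, and all $\|j\lambda_i\|$ with $i\le I$ are less than $\epsilon$.

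For such $j$, the integral class $jL-\sum_{\mathcal H}[j\nu_C]C-[j\lambda]F$ has norm $O(\epsilon)$, so it is zero. Hence
$$
L_{k_0+j}-L_{k_0}\sim\sum_{C\in\mathcal H}\big([j\nu_C]+\fl{k_0\nu_C}-\fl{(k_0+j)\nu_C}\big)C+n_jF,
$$
where $n_j$ is the integer
$$
n_j=[j\lambda]-j\lambda+jr+\sum_i\big(\{(k_0+j)\lambda_i\}-\{k_0\lambda_i\}\big).
$$
By \eqref{eq:floor}, the coefficients of the curves $C$ are nonnegative, and $n_j\ge-(I+1)\epsilon-1/2>-1$. So $L_{k_0+j}-L_{k_0}$ has a nonzero section, and $h_{k_0+j}\ge h_{k_0}$.
\end{proof}

\begin{lemma}\label{le:B}
Theorem \ref{th:main} holds under Condition (B).
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be small. There are infinitely many $j\geq1$ such that $\|j\nu_C\|<\epsilon$ for all $C$, and $j\nu_C\in\Z$ whenever $\nu_C$ is rational. Put
$$
M=jL-\sum[j\nu_C]C\equiv jR_Y+\Theta,\qquad\Theta=\sum(j\nu_C-[j\nu_C])C.
$$
By (B), $\Theta\cdot R_Y=0$. So the integer $M^2=\Theta^2=O(\epsilon^2)$ is zero, and Riemann--Roch gives
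$$
\chi(M)+\chi(K_Y+M)=2+M^2=2.
$$
For large $j$, the classes $K_Y-M$ and $-M$ have negative degree. So $h^2(M)=h^2(K_Y+M)=0$, and $M$ or $K_Y+M$ has a nonzero section.

In the first case $h_{k_0+j}>0$, because $L_{k_0+j}-L_{k_0}-M$ is effective by \eqref{eq:floor}. In the second case $h_j>0$, because $L_j-M$ is effective.
\end{proof}

We turn to the general case. Fix a nonzero form $s$ with values in $L^{k_0}$ and finite norm. On a model $Y$, write the divisor of the pulled-back form as $\dv_Ys=\sum z_CC$. Then
\begin{equation}\label{eq:canonical}
K_Y+k_0R_Y\equiv\sum_{C\subset Y}(z_C-k_0\nu_C)\,C.
\end{equation}
Integrability at a general point of $C$ gives $z_C+1>k_0\nu_C$, that is, $z_C\ge\fl{k_0\nu_C}$. Since $\{k_0\nu_C\}\le b_C$, we have
$$
e_C:=z_C-k_0\nu_C+b_C\ge0.
$$
Moreover,
\begin{equation}\label{eq:e}
e_C>0\quad\text{if $\nu_C$ is irrational or $0<k_0\nu_C<1/2$}.
\end{equation}

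For a model $Y'$ over $Y$, the effective divisor $K_{Y'/Y}$ is the divisor of the Jacobian. It contains every curve that is exceptional over $Y$.

\begin{lemma}\label{le:terminal}
There are a model $X_1$ and a constant $c>0$ such that
$$
z_E-k_0\nu_E\ge c\,\ord_EK_{Y/X_1}
$$
for every model $Y$ over $X_1$ and every curve $E\subset Y$ that is exceptional over $X_1$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:open} and compactness, there is $\epsilon>0$ such that $z_C+1>(1+\epsilon)k_0\nu_C$ for all curves on all models. With $\theta=\epsilon/(1+\epsilon)$ this reads
\begin{equation}\label{eq:margin}
z_C-k_0\nu_C\ge\theta(z_C+1)-1.
\end{equation}
On a model $X'$, consider the positive current
$$
\Gamma=k_0R_{X'}+\sum_C\max(0,k_0\nu_C-z_C)\,C\ \ge\ k_0T-\dv_{X'}s.
$$
Call $p\in X'$ \emph{bad} if $\nu(\Gamma,p)\ge1-\theta/2$. By \eqref{eq:margin}, the generic Lelong numbers of $\Gamma$ along curves are at most $1-\theta$. So by (I) there are finitely many bad points.

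Suppose that $E\subset Y$ is contracted to a point $p\in X'$ that is not bad. Lelong numbers of strict transforms do not increase under blowing up; this follows from the inequality $S\cdot C\ge0$ in (I), applied to the strict transform of the exceptional curve after one more blow-up. So each blow-up over $p$ adds at most $1-\theta/2$ times its total exceptional divisor to the pull-back of $\Gamma$, while it adds that divisor once to $K_{Y/X'}$. As $\dv_Ys$ is the pull-back of $\dv_{X'}s$ plus $K_{Y/X'}$, we get
\begin{equation}\label{eq:good}
z_E-k_0\nu_E\ge\tfrac\theta2\ord_EK_{Y/X'}.
\end{equation}

Now blow up all bad points of $X$, then all bad points of the resulting model, and so on. Let $X_1$ be the model after $J\ge1/\theta$ rounds, and let $E$ be exceptional over $X_1$. If in some round the image of $E$ was not bad, then \eqref{eq:good} gives the claim with $c=\theta/2$. Otherwise $z_E\ge\ord_EK_{Y/X}\ge J+\ord_EK_{Y/X_1}$, and the claim follows from \eqref{eq:margin}.
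\end{proof}

We replace $X$ by $X_1$. For the rest of this section we assume that
\begin{equation}\label{eq:assume}
h_k=0\ \text{ for all large }k,
\end{equation}
and we seek a contradiction. By Lemmas \ref{le:A} and \ref{le:B}, neither (A) nor (B) holds. In particular, $R_X\ne0$ or infinitely many curves have $\nu_C>0$.

Fix a very ample divisor $A$ on $X$, and put $d_N=A\cdot W_{N,X}$. Then $d_N\to\infty$. This is clear if $R_X\neq0$. Otherwise infinitely many $\nu_C$ are not integers, and $\lim_N\beta_N(\nu_C)\ge1/8$ for each of them.

On a fixed model $Y$, the exceptional curves contribute $O(1)$ to \eqref{eq:W}. The degree of a strict transform is at most a constant times the degree on $X$. So the pseudoeffective classes $W_{N,Y}/d_N$ are bounded. Fix a nonprincipal ultrafilter on the positive integers, and define
$$
\eta_Y=\lim_N W_{N,Y}/d_N
$$
along it. For every curve $C\subset Y$ we have $C\cdot W_{N,Y}\ge\beta_N(\nu_C)C^2\geq-O(1)$. So $\eta_Y$ is nef. Also $A\cdot\eta_X=1$.

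These classes are compatible with push-forward. Thus, if $\sigma:Y'\to Y$ is one blow-up with exceptional curve $E$, then $\eta_{Y'}=\sigma^*\eta_Y-(E\cdot\eta_{Y'})E$ with $E\cdot\eta_{Y'}\ge0$. Put $\kappa(Y)=K_Y\cdot\eta_Y$. For any model $Y'$ over $Y$,
\begin{equation}\label{eq:kappa}
\kappa(Y')-\kappa(Y)=K_{Y'/Y}\cdot\eta_{Y'}\ge0.
\end{equation}
For a curve $C\subset X$, the numbers $\widetilde C\cdot\eta_Y$ decrease with $Y$. We may therefore define
$$
\kappa=\lim_Y\kappa(Y)\in(-\infty,\infty],\qquad\eta(C)=\lim_Y\widetilde C\cdot\eta_Y\ge0.
$$
By dominated convergence,
\begin{equation}\label{eq:small}
\sum_{C\subset X}\min(1,N\nu_C)\,A\cdot C=o(N).
\end{equation}
Consequently
\begin{equation}\label{eq:etaR}
\eta_Y=R_Y/(A\cdot R_X)\qquad\text{if }R_X\ne0.
\end{equation}

\begin{lemma}\label{le:limit}
We have $v=0$. For every model $Y$ and every finite set $\F$ of pairwise disjoint smooth curves on $Y$,
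$$
\kappa(Y)+\sum_{C\in\F}b_C\,C\cdot\eta_Y\le\Lambda,
$$
where one may take
\begin{enumerate}
\item[(a)] $\Lambda=36$ in all cases;
\item[(b)] $\Lambda=0$ if $R_X\ne0$;
\item[(c)] $\Lambda=18\,Z_f\cdot\eta_Y$ if $f$ is a rational function on $Y$ that is nonconstant on all but finitely many of the curves with $\nu_C>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Theorem \ref{th:estimate}. Its left side is bounded by \eqref{eq:assume}. On its right side, all terms except $\frac v2\av{k^2}$ are $O(N)$. So $v=0$.

Now divide by $d_N$, pass to the limit, and let $\epsilon\to0$. It remains to bound the limit of $\Sigma_N/d_N$, where
$$
\Sigma_N=\sum_{C\subset Y}\min(1,N\nu_C)\tau^-(C).
$$
Finitely many curves may be omitted from this sum. So we may assume that $C$ is not exceptional and that $\nu_C\le1/2$. Lemma \ref{le:tau}, applied to the quotient of two general sections of $A$, gives $\tau^-(C)\le2A\cdot C$. Then (a) follows from \eqref{eq:lower}. If $R_X\ne0$, then $d_N$ has order $N$, and (b) follows from \eqref{eq:small}. In case (c), Lemma \ref{le:tau} and \eqref{eq:lower} give $\Sigma_N\le18\,Z_f\cdot W_{N,Y}+O(1)$.
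\end{proof}

The next lemma removes the error term $\Lambda$.

\begin{lemma}\label{le:zero}
We have $\kappa+\sum_{C\subset X}b_C\,\eta(C)\le0$.
\end{lemma}

\begin{proof}
Any finite set of curves on $X$ has smooth and disjoint strict transforms on all sufficiently high models. So if $R_X\ne0$, the claim follows from (b).

Let $R_X=0$. Then infinitely many curves on $X$ have $\nu_C>0$, and all but finitely many of them have $b_C\ge1/2$. By (a),
\begin{equation}\label{eq:finite}
\kappa<\infty,\qquad\sum_{C\subset X,\ \nu_C>0}\eta(C)<\infty.
\end{equation}

We claim that (c) applies to every nonconstant rational function $f$. If not, $f$ is constant on infinitely many curves with $\nu_C>0$. Take a model $Y$ on which $f$ is a morphism, and let $F$ be the fibre class of its Stein factorization. Infinitely many smooth fibres have $b_C\ge1/2$. Applying (a) to arbitrarily many of them gives $F\cdot\eta_Y=0$. By the Hodge index theorem, $\eta_Y=aF$ with $a>0$. The same holds, with the same $a$, on all models over $Y$. So $\eta(C)\ge a$ for every curve $C\subset X$ whose strict transform is not contained in a fibre. By \eqref{eq:finite}, only finitely many such curves have $\nu_C>0$. Then (A) holds, which is excluded. This proves the claim.

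Let $\epsilon>0$, and choose a model $Y_1$ with $\kappa-\kappa(Y_1)<\epsilon$. By \eqref{eq:finite} there are distinct curves $C_1,\dots,C_q$ on $X$ with $q>\operatorname{rank}\Pic(Y_1)$ and $\sum\eta(C_i)<\epsilon$. Their strict transforms on $Y_1$ satisfy a linear relation in $\Pic(Y_1)$. So there is a nonconstant rational function $f$ whose divisor on $Y_1$ is supported on them.

On a model $Y$ over $Y_1$ we have $Z_f\le\sum\widetilde C_i+K_{Y/Y_1}$. By \eqref{eq:kappa}, $Z_f\cdot\eta_Y<2\epsilon$ for all sufficiently high $Y$. Now (c) gives $\kappa+\sum_{C\in\F}b_C\eta(C)\le36\epsilon$ for every finite set $\F$ of curves on $X$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\F$ be a finite set of curves on $X$ with $\nu_C>0$. Add $\sum_\F b_C\widetilde C$ to both sides of \eqref{eq:canonical} and intersect with $\eta_Y$. For the curves that are exceptional over $X$, use Lemma \ref{le:terminal} and \eqref{eq:kappa}. For the other curves outside $\F$, use $z_C\ge0$. This gives
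\begin{align*}
\kappa(Y)&+\sum_{C\in\F}b_C\,\widetilde C\cdot\eta_Y+k_0R_Y\cdot\eta_Y\\
&\ge c\big(\kappa(Y)-\kappa(X)\big)+\sum_{C\in\F}e_C\,\widetilde C\cdot\eta_Y-k_0\sum_{C\subset X,\ C\notin\F}\nu_C\,C\cdot\eta_X.
\end{align*}
We have $R_Y\cdot\eta_Y\to0$. This is trivial if $R_X=0$, and otherwise it follows from \eqref{eq:etaR} and $v=0$. So by Lemma \ref{le:zero}, the limit of the left side is at most $0$. The series $\sum\nu_CC\cdot\eta_X$ converges. Letting $\F$ exhaust the curves with $\nu_C>0$, we find
$$
c\big(\kappa-\kappa(X)\big)+\sum_{C\subset X,\ \nu_C>0}e_C\,\eta(C)\le0.
$$
All terms are nonnegative, so they all vanish.

Since $\kappa=\kappa(X)$, every $\eta_Y$ is the pull-back of $\eta_X$. In particular $\eta(C)=C\cdot\eta_X$. If $R_X\ne0$, it follows from \eqref{eq:etaR} and (I) that $R_X$ has no positive Lelong numbers and that $R_X^2=v=0$. By \eqref{eq:e}, we have $C\cdot\eta_X=0$ whenever $\nu_C$ is irrational or $0<k_0\nu_C<1/2$.

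Suppose that only finitely many curves have $\nu_C>0$. Then $R_X\ne0$, and what we have just shown is Condition (B).

Suppose that infinitely many curves have $\nu_C>0$. All but finitely many of them are orthogonal to $\eta_X$. A linear relation between these gives nonzero effective divisors $G_1\sim G_2$, without common components and orthogonal to $\eta_X$. Then $G_1^2=G_1\cdot G_2\ge0$. By the Hodge index theorem, $G_1^2=0$ and $G_1$ is proportional to $\eta_X$. So $G_1$ and $G_2$ are disjoint and span a pencil without base points. Its Stein factorization is a fibration whose fibre class is proportional to $\eta_X$. Every curve orthogonal to $\eta_X$ lies in a fibre, and only finitely many fibres are singular. In view of \eqref{eq:etaR}, Condition (A) holds.

Both conditions were excluded. So \eqref{eq:assume} is false, and the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{th:hartogs}, Theorem \ref{th:balanced} and Corollary \ref{cor:azukawa}}

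Recall that a square integrable holomorphic function extends across an analytic hypersurface. Also, $H(\Omega)$ is invariant under biholomorphic maps, by multiplication with the Jacobian.

\begin{proof}[Proof of Theorem \ref{th:hartogs}]
If $\varphi\equiv-\infty$, then $H(\Omega_\varphi)=\{0\}$. Otherwise we may take $c$ to be a positive integer. By the growth condition, $e^{-2\varphi}$ extends to a singular metric with psh weights on $L=\OO(c)$ over $\PP^2$.

If $f\in H(2k\varphi)$, then $f\,dz_1\wedge dz_2$ is an $L^k$-valued form of finite norm on $\C^2$. The local weights are bounded above, so this form extends holomorphically across the line at infinity. Conversely, every $L^k$-valued holomorphic $2$-form of finite norm arises in this way. Hence $\dim H(2k\varphi)=h_k$. The theorem follows from \eqref{eq:hartogs} and Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:balanced}]
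We may assume that $\gcd(m_1,m_2,m_3)=1$. Complete this vector to a basis of $\Z^3$. This gives monomial coordinates $(\zeta_1,\zeta_2,w)$ on $(\C^*)^3$ of the form $z_j=\zeta_1^{p_j}\zeta_2^{q_j}w^{m_j}$. In these coordinates
$$
\Omega\cap(\C^*)^3=\{(\zeta,w):\zeta\in(\C^*)^2,\ 0<|w|<e^{-\psi(\zeta)}\}.
$$
This domain is pseudoconvex, so $\psi$ is psh or identically $-\infty$ (see \cite{JP}). Since $\Omega$ contains a neighbourhood of the origin, there is a positive integer $c$ with
$$
\psi(\zeta)\le c\big(1+\big|\log|\zeta_1|\big|+\big|\log|\zeta_2|\big|\big).
$$
Put $\varphi=\psi+c\log|\zeta_1\zeta_2|$. Then $\varphi\le c+2c\log^+|\zeta_1|+2c\log^+|\zeta_2|$. So $\varphi$ extends to a psh function of logarithmic growth on $\C^2$.

The map $(\zeta,w)\mapsto(\zeta,w(\zeta_1\zeta_2)^{-c})$ sends $\Omega\cap(\C^*)^3$ biholomorphically onto $\Omega_\varphi\cap(\C^*)^3$. Therefore $H(\Omega)\cong H(\Omega_\varphi)$, and Theorem \ref{th:hartogs} applies.
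\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:azukawa}]
By Theorem \ref{th:balanced}, the space $H(I_\Omega(a))$ is infinite dimensional. By Theorem \ref{th:BZ}, so is $H(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} Z. B\l ocki and W. Zwonek, \emph{Generalizations of the higher dimensional Suita conjecture and its relation with a problem of Wiegerinck}, J. Geom. Anal. \textbf{30} (2020); arXiv:1811.02977.

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. \textbf{141} (2008), 519--538.

\bibitem{Bou} B. J. Boudreaux, \emph{On the dimension of the Bergman space of some Hartogs domains with higher dimensional bases}, J. Geom. Anal. \textbf{31} (2021).

\bibitem{De92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

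\bibitem{De12} J.-P. Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 689--741.

\bibitem{pB} \emph{Dimensions of $p$-Bergman spaces of pseudoconvex balanced domains}, preprint (2026), arXiv:2612.16173.

\bibitem{Es} H. Esnault, \emph{Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere}, Invent. Math. \textbf{68} (1982), 477--496.

\bibitem{Fe} M. Fedorchuk, \emph{Cyclic covering morphisms on $\overline M_{0,n}$}, preprint (2011), arXiv:1105.0655.

\bibitem{GHH} A.-K. Gallagher, T. Harz and G. Herbort, \emph{On the dimension of the Bergman space for some unbounded domains}, J. Geom. Anal. \textbf{27} (2017); arXiv:1603.09099.

\bibitem{GZ} Q. Guan and X. Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. \textbf{182} (2015), 605--616.

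\bibitem{JP} M. Jarnicki and P. Pflug, \emph{Extension of Holomorphic Functions}, de Gruyter, 2000.

\bibitem{Ju} P. Jucha, \emph{A remark on the dimension of the Bergman space of some Hartogs domains}, J. Geom. Anal. \textbf{22} (2012); arXiv:0904.1441.

\bibitem{PZ} P. Pflug and W. Zwonek, \emph{$L^2_h$-functions in unbounded balanced domains}, J. Geom. Anal. \textbf{27} (2017); arXiv:1609.01264.

\bibitem{Wall} C. T. C. Wall, \emph{Singular Points of Plane Curves}, Cambridge University Press, 2004.

\bibitem{Wie} J. Wiegerinck, \emph{Domains with finite dimensional Bergman space}, Math. Z. \textbf{187} (1984), 559--562.

\bibitem{WF} J. Wu and J. E. Forn\ae ss, \emph{Weighted approximation in $\mathbb C$}, arXiv preprint, December 2017.

\bibitem{Yuan} Y. Yuan, \emph{Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces}, preprint (2026), arXiv:2610.21749.

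\end{thebibliography}

\end{document}
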